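\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs for the complexity of\\ Client-Waiter and Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Client-Waiter and Waiter-Client games were defined by Beck in 2002. In 2024, Gledel, Oijid, Tavenas and Thomass\'e proved that Client-Waiter games are \PSPACE-complete on $k$-uniform hypergraphs for every $k\ge 6$, and that Waiter-Client games are fixed-parameter tractable in~$k$.

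We give a short proof of the hardness theorem. It is a direct reduction from quantified Boolean formulas, and its only gadget is a square, in which Waiter chooses a direction and Client chooses a side. We also give a short, independent proof of the tractability theorem, by greedy branching and without the Sunflower Lemma.
\end{abstract}

\section{Introduction}

In a positional game, a notion that goes back to Hales and Jewett~\cite{HJ63}, two players share out the vertices of a hypergraph and compete over its edges. The complexity of finding the winner is best understood in the Maker-Breaker convention. Schaefer~\cite{Sch78} proved this problem \PSPACE-complete for edges of size at most $11$. The bound has come down to $6$~\cite{RW21}, $5$~\cite{Koe25} and $4$~\cite{Gal25}, while edges of size at most $3$ allow a polynomial algorithm~\cite{GGS22}.

Beck~\cite{Bec02} proposed two conventions in which one player, Waiter, repeatedly offers a pair of vertices, and the other, Client, decides who gets which. The player trying to fill an edge is Client in the Client-Waiter game, and Waiter in the Waiter-Client game. Csernenszky, Martin and Pluh\'ar~\cite{CMP11} showed that Client-Waiter games are \NP-hard with edges of size at most $6$. Gledel, Oijid, Tavenas and Thomass\'e~\cite{GOTT} then proved \PSPACE-completeness, and found that Waiter-Client games are tractable when the edges have bounded size. Oijid~\cite{Oij24} later used their reduction to obtain hardness for bounded degree. We know of no other proof of either theorem of~\cite{GOTT}.

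\subsubsection*{High-level description of the results.}

Our main purpose is to give a simpler proof of the following statement.

\begin{theorem}[\cite{GOTT}]\label{thm:cw}
For every fixed $k\ge 6$, deciding the winner of the Client-Waiter game on a $k$-uniform hypergraph is \PSPACE-complete.
\end{theorem}

The proof in~\cite{GOTT} has three stages. Quantified formulas are reduced to a new game, Paired SAT. A round of that game, in which each player sets one bit, is simulated by two blocks of four vertices tied together by four further edges. This requires an encoding of literals with four cases, and an analysis of which block Waiter enters first and how she splits it. Finally, repeated addition of larger blocks makes the hypergraph uniform.

Our observation is that \emph{a single block already carries both bits}. View its four vertices as the corners of a square. Waiter's first offer fixes a direction, and Client can then obtain either of the two sides in that direction. The second block, the edges tying the two blocks and the case analysis all disappear, and every constraint is encoded by the same rule. We can then work directly with the quantified formula. Uniformity needs no gadget at all.

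Two ingredients come from earlier work. Blocks of four vertices, with Waiter's pairing read as a truth value, are due to~\cite{CMP11}. The parity equations that impose an order of play are those used for Paired SAT in~\cite{GOTT}. We prove what we need about both.

\medskip

We also reprove the main algorithmic result of~\cite{GOTT}.

\begin{theorem}[\cite{GOTT}]\label{thm:wc}
There is a computable function $f$ such that the winner of the Waiter-Client game on a hypergraph $(V,E)$ with edges of size at most $k$ can be found in time $O(f(k)\,|E|\log|V|)$.
\end{theorem}

From~\cite{GOTT} we keep the idea of a bounded kernel with sunflowers outside it, and a termination argument of lexicographic type. There, the kernel is built from all minimal centers of sunflowers. Their number is bounded by iterating the Sunflower Lemma, and a further argument gives linear time. We instead branch on one set at a time, using the greedy step from the classical proof of that lemma~\cite{ER60}. No minimal centers have to be counted, and the running time is linear as it stands.

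\subsubsection*{Organization.}

Section~\ref{sec:prelim} fixes the rules. Theorem~\ref{thm:cw} is proved in Section~\ref{sec:cw} and Theorem~\ref{thm:wc} in Section~\ref{sec:wc}. These two sections are independent. The only result used without proof is Theorem~\ref{thm:qbf}.

\section{Preliminaries}\label{sec:prelim}

A hypergraph $H=(V,E)$ is given by the lists of its vertices and edges. It has \emph{rank $k$} if no edge has more than $k$ vertices, and is \emph{$k$-uniform} if every edge has exactly $k$.

\begin{definition}
In each round, Waiter offers two free vertices. Client keeps one and Waiter receives the other. Play continues until no vertex is free, and a single leftover vertex goes to Client. Client wins the \emph{Client-Waiter game} if and only if he owns all the vertices of some edge. Waiter wins the \emph{Waiter-Client game} if and only if she owns all the vertices of some edge.
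\end{definition}

Both games are finite and have no draws, so exactly one player has a winning strategy. A play has at most $|V|$ rounds, so a depth-first search of the game tree finds that player in polynomial space.

We reduce from the standard problem below. Strict alternation of the quantifiers is obtained by inserting unused variables.

\begin{theorem}[Stockmeyer and Meyer~\cite{SM73}]\label{thm:qbf}
It is \PSPACE-complete to decide the truth of a formula
\[
\Phi=\exists a_1\,\forall b_2\,\exists a_3\,\forall b_4\cdots\exists a_{n-1}\,\forall b_n\ \varphi,
\]
where $n$ is even and $\varphi$ is a conjunction of clauses with at most three literals each.
\end{theorem}

As usual, we think of Satisfier and Falsifier setting the existential and universal variables, in order. Satisfier has a strategy that makes $\varphi$ true if $\Phi$ is true, and Falsifier has one that makes $\varphi$ false otherwise.

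\section{Client-Waiter games are \PSPACE-complete for $k\ge6$}\label{sec:cw}

We first allow edges of different sizes.

\begin{proposition}\label{prop:rank6}
From $\Phi$ one can build, in polynomial time, a hypergraph $H_\Phi$ of rank $6$ with $4n$ vertices, on which Waiter wins the Client-Waiter game if and only if $\Phi$ is true.
\end{proposition}

The construction comes next, and the two implications are Lemmas~\ref{lem:waiter} and~\ref{lem:client}.

\subsection{Construction of the hypergraph}

Each index $j\in\{1,\dots,n\}$ has two bits $a_j$ and $b_j$. One of them is a variable of $\Phi$ and the other is auxiliary. Put $b_0=0$. The \emph{constraints} are the clauses of $\varphi$ and the equations
\begin{equation}
a_j=b_{j-1}\oplus b_{j-2}\qquad (j=2,4,\dots,n).\tag{$P_j$}
\end{equation}
Each constraint involves at most three of the indices $1,\dots,n$.

The vertex set of $H_\Phi$ is the union of $n$ disjoint \emph{squares} $Q_1,\dots,Q_n$, each a copy of $\{0,1\}^2$. The four \emph{sides} of $Q_j$ (Figure~\ref{fig:square}) are
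\[
S_j(a,b)=\{(u_0,u_1)\in Q_j \mid u_a=b\},\qquad a,b\in\{0,1\}.
\]
There are two kinds of edges.
\begin{itemize}
\item \emph{Block-edges.} Any three vertices of the same square form an edge.
\item \emph{Constraint-edges.} For each constraint, with set of indices $J$, and each choice of values $(a_j,b_j)_{j\in J}$ that violates it, $\bigcup_{j\in J}S_j(a_j,b_j)$ is an edge.
\end{itemize}
A constraint gives at most $4^3$ edges, each of size at most $6$. So $H_\Phi$ has rank $6$ and is built in polynomial time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,0) -- node[left]{$S_j(0,0)$} (0,1);
\draw[thick] (1,0) -- node[right]{$S_j(0,1)$} (1,1);
\draw[thick,dashed] (0,0) -- node[below]{$S_j(1,0)$} (1,0);
\draw[thick,dashed] (0,1) -- node[above]{$S_j(1,1)$} (1,1);
\foreach \x in {0,1} \foreach \y in {0,1} \fill (\x,\y) circle (1.6pt);
\end{tikzpicture}
\caption{The square $Q_j$. Waiter chooses the direction $a_j$ and Client chooses the side $b_j$.}
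\label{fig:square}
\end{figure}

\subsection{Waiter's strategy}

\begin{lemma}\label{lem:waiter}
If $\Phi$ is true, then Waiter wins on $H_\Phi$.
\end{lemma}

\begin{proof}
Waiter goes through $Q_1,\dots,Q_n$ in order, defining the bits as she goes. At $Q_j$, she takes $a_j$ from Satisfier's winning strategy if $j$ is odd, and from $(P_j)$ if $j$ is even. She offers $S_j(1-a_j,0)$ and then $S_j(1-a_j,1)$. Client gets one vertex of each, so he fills no block-edge. If his two vertices form a side, that side is $S_j(a_j,b)$ for some $b$, and Waiter sets $b_j=b$. Otherwise she sets $b_j=0$. For even $j$, she treats $b_j$ as Falsifier's move.

The resulting bits satisfy all the constraints, and the only side of $Q_j$ that Client can own is $S_j(a_j,b_j)$. Hence he fills no constraint-edge.
\end{proof}

\subsection{Client's strategy}

\begin{lemma}\label{lem:client}
If $\Phi$ is false, then Client wins on $H_\Phi$.
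\end{lemma}

\begin{proof}
\emph{Waiter must stay inside the squares.} Consider the first offer, if any, that meets two squares, and let $Q$ be one of them. Client takes the offered vertex of $Q$, and afterwards takes a vertex of $Q$ whenever he can. If $Q$ was untouched before this offer, he gets at least two of its other three vertices. If not, he already had one vertex of $Q$, and he also gets the last one. Either way he fills a block-edge. We may thus assume that each square is offered as two pairs, not necessarily in consecutive rounds. The first of these offers \emph{opens} the square.

\smallskip
\emph{Client chooses the bits $b_j$.} When $Q_j$ is opened, let $a_j$ be a coordinate in which the two offered vertices differ. The other two vertices of $Q_j$ also differ in this coordinate. So Client can now choose any bit $b_j$ and obtain $S_j(a_j,b_j)$, by taking from each of the two pairs the vertex whose coordinate $a_j$ equals $b_j$. If the bits end up violating a constraint, he fills a constraint-edge.

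\smallskip
\emph{Client violates a constraint.} Call the opening of $Q_j$ \emph{early} if $j$ is even and $Q_{j-1}$ or $Q_{j-2}$ is still unopened, where $Q_0$ counts as opened from the start. As long as no opening is early, Client sets $b_j=0$ for odd $j$, and takes $b_j$ from Falsifier's winning strategy for even $j$. This is possible: by induction on even $j$, all of $Q_1,\dots,Q_{j-1}$ are opened before $Q_j$, so $a_1,b_2,\dots,a_{j-1}$ are known. If no opening is ever early, a clause of $\varphi$ is violated.

Otherwise, let $Q_j$ be the first square opened early. The last of $Q_{j-2},Q_{j-1},Q_j$ to be opened is then some $Q_i$ with $i\in\{j-2,j-1\}$. Client chooses his further bits arbitrarily, except for $b_i$. When $Q_i$ is opened, the other two terms of $(P_j)$ are fixed, and he chooses $b_i$ so as to violate this equation.
\end{proof}

\subsection{Passing to $k$-uniform hypergraphs}

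\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Membership in \PSPACE\ was noted in Section~\ref{sec:prelim}. For hardness, add unused variables to $\Phi$ until $2n\ge k$. Replace the edges of $H_\Phi$ by all the sets of $k$ vertices that contain an edge of $H_\Phi$. There are at most $(4n)^k$ such sets, so this takes polynomial time. Client ends every play with $2n\ge k$ vertices, and every old edge has size at most $6\le k$. His vertices therefore contain a new edge if and only if they contain an old one. The winner is unchanged, and Proposition~\ref{prop:rank6} and Theorem~\ref{thm:qbf} complete the proof.
\end{proof}

\section{Waiter-Client games are \FPT\ in the rank}\label{sec:wc}

In this section, $H=(V,E)$ has rank $k$ and all games are Waiter-Client games. The following is a variant of the kernels of~\cite{GOTT}.

\begin{definition}
A \emph{kernel} of $H$ is a hypergraph $(K,\cC)$ with $K\subseteq V$ such that:
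\begin{enumerate}
\item[(i)] every edge of $H$ contains a member of $\cC$;
\item[(ii)] for every $C\in\cC\setminus E$, there are $2^k$ edges $e\in E$ with $e\cap K=C$ whose \emph{petals} $e\setminus K$ are pairwise disjoint.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:kernel}
The game has the same winner on $H$ as on any kernel $(K,\cC)$ of $H$.
\end{lemma}

\begin{proof}
Suppose that Client wins on $(K,\cC)$. On $H$, he answers the offers contained in $K$ by his winning strategy, as if the other rounds had not been played. In the other rounds he takes the vertex of $K$, if there is one. Waiter thus receives vertices of $K$ only in the simulated game. She fills no member of $\cC$, and by~(i) no edge of $H$.

Suppose that Waiter wins on $(K,\cC)$. Offering only pairs inside $K$, she fills some $C\in\cC$. If $C\in E$, she has won. Otherwise~(ii) gives $2^k$ untouched disjoint petals of size at most $k$, and it suffices to fill one. She groups them in twos and, for each group, offers one free vertex from each of its petals. Half of the petals remain untouched by Client, and each of these has one free vertex fewer. Repeating this with the surviving petals, she fills one within $k$ halvings.
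\end{proof}

We look for a kernel as follows. Start with $K=\emptyset$ and $\cC=\{\emptyset\}$. To \emph{test} a set $C\in\cC\setminus E$, scan the edges of $H$ once, and collect each edge $e$ with $e\cap K=C$ whose petal is disjoint from those collected so far. The test succeeds as soon as $2^k$ edges are collected. If all tests succeed, stop. Otherwise, choose a set $C$ whose test fails, perform the following \emph{step}, and test again.
\begin{quote}
Add the vertices of the collected edges to $K$. Then replace $C$, in $\cC$, by those sets $C\cup\{v\}$ with $v\in K\setminus C$ that have size at most $k$.
\end{quote}

\begin{lemma}\label{lem:algo}
This procedure stops with a kernel. The number of steps and the size of $K$ are bounded by a computable function of $k$.
\end{lemma}

\begin{proof}
Condition~(i) holds at the start. Consider a step replacing $C$, and an edge $e\supseteq C$. Since $C\notin E$, we have $e\neq C$. Either $e$ already has a vertex in $K\setminus C$, or its petal is nonempty and meets a collected petal (possibly itself). In both cases $e$ contains one of the new sets $C\cup\{v\}$. So~(i) is preserved, and~(ii) holds when the procedure stops.

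After $s$ steps we have $|K|\le sk2^k$, and hence $|\cC|\le g(s):=2^{sk2^k}$. It remains to bound the number of steps, using the fact that sets are only replaced by larger ones. Let $F_{k+1}(s)=s+1$ and, for $j=k,\dots,0$, let $F_j(s)$ be the result of applying $F_{j+1}$ to $s$ a total of $g(s)+1$ times. Each $F_j$ is nondecreasing and satisfies $F_j(s)>s$. We show by downward induction on $j$ that, for $s\le t$,
\[
\text{if steps $s+1,\dots,t$ all replace sets of size at least $j$, then $t<F_j(s)$.}
\]
For $j=k+1$ there are no such steps, so $t=s$. For $j\le k$, these steps create no set of size $j$. So at most $g(s)$ of them, say steps $s_1<\dots<s_m$, replace a set of size $j$. Put $s_0=s$ and $s_{m+1}=t+1$. The induction hypothesis, applied to the steps strictly between $s_i$ and $s_{i+1}$, gives $s_{i+1}\le F_{j+1}(s_i)$. Hence $t+1\le F_j(s)$.

Taking $j=s=0$ shows that there are fewer than $F_0(0)$ steps.
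\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
Here ``bounded'' means bounded by a computable function of $k$. By Lemma~\ref{lem:algo}, the procedure scans the list of edges a bounded number of times. In each scan, every edge is compared with a bounded number of stored vertices, whose names have $O(\log|V|)$ bits. We then solve the game on the kernel, which has bounded size, by exhaustive search. By Lemma~\ref{lem:kernel}, this gives the winner on $H$.
\end{proof}

\section{Open problems}

Our reduction spends two vertices on each of the three indices of a constraint, so it stops at rank $6$. Are Client-Waiter games already \PSPACE-complete in rank $4$ or $5$? Rank $3$, which we have not discussed, is placed in $\mathsf{P}^{\mathsf{NP}}$ by~\cite{GOTT}.

The bound in Lemma~\ref{lem:algo} is of Ackermann type, like the one in~\cite{GOTT}. The question raised there therefore remains: when Waiter wins a Waiter-Client game of rank $k$, can she always do so in a much smaller number of rounds?

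\end{document}
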